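# Stable minimality without superblenders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Núñez and Rodriguez Hertz proved that a minimal expanding foliation of a $C^1$-generic volume-preserving diffeomorphism is stably minimal, provided its dimension is the unstable index of a hyperbolic periodic point. We give a short proof that uses no superblenders and no ergodicity of the perturbed map. The *stable* manifold of the periodic orbit is robustly dense for an elementary reason, and Poincaré recurrence transfers this density to the unstable manifold.

## 1. Introduction

Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$ with a smooth probability volume $m$. Put $\mathcal D=\mathrm{Diff}^1_m(M)$. Let $\mathcal D^{1+}\subset\mathcal D$ consist of the maps that are $C^{1+\alpha}$ for some $\alpha>0$. The words "near" and "generic" refer to the $C^1$ topology on $\mathcal D$.

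For a hyperbolic periodic orbit $P$, we write $u(P)$ for its unstable index and $P_g$ for its continuation. An $f$-invariant foliation $W$, with continuous tangent bundle $TW$, is *expanding* if $\|Df\,v\|>1$ for all unit vectors $v\in TW$. It is *minimal* if every leaf is dense.

**Theorem A** (Núñez–Rodriguez Hertz [NR]). *The following holds for generic $f\in\mathcal D$. Let $W$ be a minimal expanding $f$-invariant foliation, and suppose $f$ has a hyperbolic periodic orbit $P$ with $u(P)=\dim W$. Then $f$ has a neighborhood $\mathcal U$ such that:*

1. *each $g\in\mathcal U$ has an invariant expanding foliation $W_g$, with $W_f=W$ and $TW_g$ continuous in $g$;*
2. *for every $g\in\mathcal U\cap\mathcal D^{1+}$, the foliation $W_g$ is minimal and $g$ is topologically mixing.*

This is the main theorem of [NR], where item 2 is stated for $C^2$ maps.

**Previous work.** For partially hyperbolic maps, minimality of strong foliations under perturbation was studied by Bonatti–Díaz–Ures [BDU], Pujals–Sambarino [PS], Avila–Crovisier–Wilkinson [ACW3] and Crovisier–Potrie [CPo]. Theorem A does not assume partial hyperbolicity, and the only proof of it that I know is the one in [NR].

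That proof first shows that every nearby $C^2$ map has an essentially dense hyperbolic ergodic component. This step uses the superblenders of [ACW2], the ergodicity criterion of [HHTU2], a persistence result of [AB] and a saturation lemma of [RH]. Minimality is then deduced with a chain of ordinary blenders.

**What is new.** We reduce Theorem A to the following statement, which does not mention foliations.

**Symmetry Theorem.** *Let $f\in\mathcal D$ be generic, with a nonzero Lyapunov exponent on a set of positive volume. Let $P$ be any hyperbolic periodic orbit of $f$. Then*
$$\overline{W^s(P_g)}=\overline{W^u(P_g)}\qquad\text{for all } g\in\mathcal D^{1+}\text{ near } f .$$

In the setting of Theorem A, every leaf $L$ of $W_g$ then satisfies
$$M=\overline{W^s(P_g)}=\overline{W^u(P_g)}\subset\overline L ,$$
and the first and last relations are elementary.

None of the four ingredients listed above is quoted in this proof, nor is any lemma of [NR]. Superblenders and the ergodicity criterion disappear, and the other two ingredients are replaced by short direct arguments. Like [NR], we still use ordinary blenders and the generic dichotomy of [ACW1], which concerns $f$ alone.

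We also give a direct proof of the domination needed for item 1, which [NR] states without details. The ergodic component theorem of [NR] becomes a corollary (Section 5), again without superblenders.

## 2. Quoted results

We freely use the inclination lemma and the maximal ergodic inequality. Two submanifolds *cross* if they have a point of transverse intersection. In a dominated splitting, the first bundle is the more expanded one. Set
$$W_g^{\pm}(x)=\Big\{y:\ \limsup_{n\to\infty}\tfrac1n\log d(g^{\mp n}x,g^{\mp n}y)<0\Big\}.$$

### Invariant manifolds

**(M1) Strong unstable foliations** [HPS]. Suppose $TM=E\oplus F$ is dominated for $f$ and $E$ is expanded. For $g$ near $f$, the continuation $E_g$ is tangent to a unique invariant foliation. Compact pieces of its leaves vary $C^1$-continuously with $g$ and the base point.

**(M2) Plaques** ([HPS, Theorem 5.5]; see also [ABC, §8] and, for the dependence on $g$, [CPu, §3]). Suppose $TM=E^+\oplus E^-$ is dominated for $f$. Fix $N\ge1$ and $a>0$. For $g$ near $f$, put $\varphi^\pm_g=\frac1N\log\|Dg^{\mp N}|E^\pm_g\|$ and
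$$\Lambda_g=\Big\{x:\ \frac1n\sum_{j=0}^{n-1}\varphi_g^\pm(g^{\mp jN}x)\le -a\ \text{ for all } n\ge1\text{ and both signs}\Big\}.$$
There are open $C^1$ discs $D^\pm_g(x)$ through each $x\in M$, with tangent space $E_g^\pm(x)$ at $x$, that vary $C^1$-continuously with $(g,x)$. For $x\in\Lambda_g$ they are local unstable and stable manifolds: $g^{\mp n}(D^\pm_g(x))$ shrinks exponentially, so $D_g^\pm(x)\subset W_g^\pm(x)$.

**(M3) Absolute continuity** [Pe, BP]. Let $g\in\mathcal D^{1+}$ and $m(Z)=0$. For almost every $x$, the set $W_g^\pm(x)$ is an immersed manifold, and it meets $Z$ in a set of zero leaf volume.

### Generic diffeomorphisms

**(G1) Dichotomy** [ACW1, Theorem B]. For generic $f\in\mathcal D$, either all Lyapunov exponents vanish almost everywhere, or $m$ is ergodic and there is a dominated splitting $TM=E^+\oplus E^-$ with positive exponents on $E^+$ and negative exponents on $E^-$.

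**(G2) Ergodic closing lemma** ([Ma, Ar]; see also [AB]). For generic $f\in\mathcal D$, every ergodic probability measure is a weak-$*$ limit of invariant probability measures on periodic orbits.

### Perturbations

Let $\mathcal V$ be any neighborhood of any $f\in\mathcal D$.

**(P1) Franks' lemma** [BDP, Proposition 7.4]. There is $\varepsilon>0$ with the following property. Let $X\subset M$ be finite. For $x\in X$, let $L_x:T_xM\to T_{fx}M$ be linear, volume-preserving and $\varepsilon$-close to $Df_x$. Then some $g\in\mathcal V$ agrees with $f$ on $X$ and outside any prescribed neighborhood of $X$, and satisfies $Dg_x=L_x$ on $X$.

**(P2) Connecting lemma** ([BC]; see [HHTU1, §§3–4]). If $P,Q$ are hyperbolic periodic orbits of $f$, then $W^u(P_g)\cap W^s(Q_g)\ne\emptyset$ for some $g\in\mathcal V$.

**(P3) Blenders** ([Ca, Proposition 2.1], applied to $f^{-1}$; see also [HHTU1]). Suppose $f$ has hyperbolic periodic orbits with $u(P)\le k<u(Q)$. Then there are a nonempty open set $\mathcal V'\subset\mathcal V$, a continuous family of hyperbolic periodic orbits $B_g$ of unstable index $k$, and a $C^1$-open set $\mathcal O$ of compact $(d-k-1)$-discs, such that for $g\in\mathcal V'$:

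- every disc in $\mathcal O$ meets $\overline{W^u(B_g)}$;
- $B_g$ has a strong stable manifold $W^{ss}(B_g)$ of dimension $d-k-1$, which contains a disc in $\mathcal O$.

In the terminology of [Ca], one creates a $cs$-blender-horseshoe $\Gamma$. Then $\mathcal O$ is its superposition region, made of the discs lying between its two reference saddles. The orbit $B$ is any other periodic orbit of $\Gamma$. Its local strong stable manifolds lie between those saddles, and $W^u(\Gamma_g)\subset\overline{W^u(B_g)}$.

Finally, by separability, countably many continuous families $g\mapsto P_g$, each defined on an open subset of $\mathcal D$, account for all hyperbolic periodic orbits of all maps. It therefore suffices to prove generic statements for one family, or one pair of families, at a time.

## 3. Proof of the Symmetry Theorem

The first lemma is the only step that needs more than $C^1$ regularity. It is a variant of [RH, Lemma 6.1].

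**Lemma 1.** *Let $g\in\mathcal D^{1+}$ and let $K$ be compact and invariant. For almost every $x$, the manifold $W_g^-(x)$ is either disjoint from $K$ or contained in $K$. The same holds for $W^+_g(x)$.*

*Proof.* The set $Z=\{y\notin K: d(g^ny,K)\to0 \text{ as } n\to+\infty\}$ contains no recurrent point, so $m(Z)=0$. If $W^-_g(x)$ meets $K$, then $W_g^-(x)\setminus K$ is an open subset of $W_g^-(x)$ contained in $Z$. By (M3), it is empty for almost every such $x$. For $W^+_g$, use $g^{-1}$. ∎

The second lemma is a weak form of [AB, Lemma 5.1]. We prove it directly, using Pesin blocks as in that paper. Following [HHTU2], let $\mathrm{Phc}(Q_g)$ be the set of $x$ such that $W^-_g(x)$ crosses $W^u(Q_g)$ and $W^+_g(x)$ crosses $W^s(Q_g)$.

**Lemma 2.** *Let $f$ be as in the Symmetry Theorem. There is a hyperbolic periodic orbit $Q$ such that $m(\mathrm{Phc}(Q_g))>0$ for all $g\in\mathcal D^{1+}$ near $f$.*

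*Proof.* Take the splitting given by (G1), and choose $a>0$ so that all exponents of $m$ have modulus greater than $2a$. Write $t_+=\max(t,0)$. By bounded convergence, we can choose $N$ so that, in the notation of (M2),
$$\int(\varphi^\pm_f+2a)_+\,dm<a/4 .$$
If $x\notin\Lambda_g$, then for one of the two signs some Birkhoff average of $(\varphi^\pm_g+2a)_+$ at $x$ under $g^{\mp N}$ exceeds $a$. For any $g$-invariant probability $\mu$, the maximal inequality therefore gives
$$\mu(M\setminus\Lambda_g)\le\frac1a\sum_{\pm}\int(\varphi^\pm_g+2a)_+\,d\mu .$$
The right side is continuous in $(g,\mu)$. Hence
$$\mu(\Lambda_g)>\tfrac12\quad\text{whenever $\mu$ is $g$-invariant and $(g,\mu)$ is near $(f,m)$.}\tag{1}$$

By (G2), there are periodic orbits $Q_n$ of $f$ whose measures $\mu_n$ converge to $m$. By (1) we may assume $\mu_n(\Lambda_f)>\frac12$ for all $n$. Each $Q_n$ then contains a point $q_n\in\Lambda_f$, so it is hyperbolic. Pass to a subsequence along which the $q_n$ are so close together that $D^+_f(q_n)$ crosses $D^-_f(q_{n'})$ for all $n,n'$. All the $Q_n$ are now homoclinically related to $Q:=Q_1$.

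Let $C$ be the closure of $\bigcup_n(Q_n\cap\Lambda_f)$. Since $C$ is closed,
$$m(C)\ge\limsup\mu_n(C)\ge\tfrac12 .$$
For each $x\in C$, the disc $D_f^-(x)$ crosses $D_f^+(y)\subset W^u(Q_n)$ for some $n$ and some $y\in Q_n\cap\Lambda_f$ close to $x$. By the inclination lemma, it crosses $W^u(Q)$. Likewise $D^+_f(x)$ crosses $W^s(Q)$.

Crossing is an open condition in $(g,x)$, and $C$ is compact. So for all $g$ near $f$ and all $x\in C$, the disc $D^-_g(x)$ crosses $W^u(Q_g)$ and the disc $D^+_g(x)$ crosses $W^s(Q_g)$. Thus almost every point of $C\cap\Lambda_g$ lies in $\mathrm{Phc}(Q_g)$. By (1) with $\mu=m$, the set $C\cap\Lambda_g$ has positive volume. ∎

The third lemma is the classical use of blenders, due to Bonatti and Díaz [BD]. Chains of blenders appear in [LSY] and [NR]. What matters here is that the lemma also applies to $f^{-1}$.

**Lemma 3.** *Let $f\in\mathcal D$ be generic and let $P,Q$ be hyperbolic periodic orbits. For all $g$ near $f$,*
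$$\overline{W^u(P_g)}=\overline{W^u(Q_g)}\qquad\text{and}\qquad\overline{W^s(P_g)}=\overline{W^s(Q_g)} .$$

*Proof.* We may assume $P\neq Q$. We can exchange $P$ with $Q$, and $g$ with $g^{-1}$. So it suffices to show that every nonempty open set on which $P_g$ and $Q_g$ are defined contains a nonempty open set on which
$$W^u(Q_g)\subset\overline{W^u(P_g)}.\tag{2}$$
We use induction on $u(Q)-u(P)$.

Suppose $u(Q)\le u(P)$. Use (P2) to make $W^u(P_g)$ meet $W^s(Q_g)$, and (P1) to make the intersection transverse. The crossing persists, and the inclination lemma gives (2).

Suppose $u(Q)>u(P)$. Apply (P3) with $k=u(Q)-1$, so that $\dim W^s(Q_g)=\dim W^{ss}(B_g)$. Within $\mathcal V'$, use (P2) to make $W^s(Q_g)$ meet $W^u(B_g)$. Use (P1) to put $W^s(Q_g)$ in general position at the intersection point, that is, transverse to the center-unstable direction along $W^u(B_g)$. By the inclination lemma for strong stable manifolds, $W^s(Q_g)$ now $C^1$-accumulates on $W^{ss}(B_g)$. Hence it contains a disc in $\mathcal O$, and this persists on an open set $\mathcal V''\subset\mathcal V'$.

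Let $g\in\mathcal V''$, and let $U\subset M$ be an open set meeting $W^u(Q_g)$. By the inclination lemma, some $g^{-n}(U)$ contains a disc in $\mathcal O$. It therefore meets the invariant set $\overline{W^u(B_g)}$, and so does $U$. Thus $W^u(Q_g)\subset\overline{W^u(B_g)}$ on $\mathcal V''$. The induction hypothesis for the pair $P,B$ inside $\mathcal V''$ gives (2). ∎

**Proof of the Symmetry Theorem.** By Lemma 3, it suffices to treat the orbit $Q$ of Lemma 2. Let $g\in\mathcal D^{1+}$ be near $f$, and put $K=\overline{W^u(Q_g)}$.

For a positive-volume set of points $x$, the manifold $W^-_g(x)$ crosses $W^u(Q_g)$. By Lemma 1, one of these manifolds lies in $K$. Its backward iterates also lie in $K$, and by the inclination lemma they accumulate on all of $W^s(Q_g)$. Hence $\overline{W^s(Q_g)}\subset\overline{W^u(Q_g)}$. The same argument with $W^+_g$ gives the opposite inclusion. ∎

## 4. Proof of Theorem A

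Let $f,W,P$ be as in Theorem A, and put $E=TW$.

We use the following observation twice. Suppose an expanding invariant foliation has dimension equal to the unstable index of a hyperbolic periodic point $z$. Then the leaf through $z$ is $W^u(z)$. Indeed, a small leaf ball about $z$ lies in $W^u_{\rm loc}(z)$ and has the same dimension, so its iterates under the period exhaust both manifolds.

In particular, $W^u(P)$ is dense and tangent to $E$.

### The foliation has a continuation

By (M1), item 1 follows from the next lemma. Its proof is a perturbation argument in the style of Mañé [Ma].

**Lemma 4.** *There is a dominated splitting $TM=E\oplus F$.*

*Proof.* Write tangent vectors as $(v,w)\in E\oplus E^\perp$, and let $\mathcal C_t=\{|w|\le t|v|\}$. The closure of the set of unit vectors tangent to $W^u(P_g)$ depends lower semicontinuously on $g$. It is therefore continuous at the generic map $f$. Hence $TW^u(P_g)\subset\mathcal C_1$ for all $g$ in some neighborhood $\mathcal V$ of $f$.

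Let $T(v,w)=(\lambda v,\kappa w)$, where $\lambda<1<\kappa$ and $\det T=1$, and put $\Phi=T\circ Df$. Consider also the shears $H(v,w)=(v,w+Lv)$ with $\|L\|\le\eta$. Fix $T$ close to the identity and $\eta>0$ small, so that every $\Phi H$ is within the distance of $Df$ allowed by (P1).

Let $x\in W^u(P)\setminus P$ and $n\ge1$. By (P1), some $g\in\mathcal V$ has the same orbit segment $x,\dots,f^nx$, satisfies $Dg^n_x=\Phi^nH$, and equals $f$ near $P\cup\{f^{-j}x:j\ge1\}$. Then $E_x$ is still tangent to $W^u(P_g)$, so $\Phi^nH(E_x)\subset\mathcal C_1$. The spaces $H(E_x)$ fill the cone $\mathcal C_\eta$ at $x$, and such points $x$ are dense. Therefore
$$\Phi^n(\mathcal C_\eta)\subset\mathcal C_1\quad\text{at every point, for all } n\ge1 .$$

At any point, write $\Phi^n(v,w)=(X_nv+Y_nw,\ Z_nw)$. Given $|w|=\eta$, let $v_0=-X_n^{-1}Y_nw$. The image of $(v_0,w)$ is $(0,Z_nw)\notin\mathcal C_1$, so $|v_0|<1$. Hence $(v_0+v,w)\in\mathcal C_\eta$ whenever $|v|=2$, which gives $|Z_nw|\le|X_nv|$. Thus $\|Z_n\|\,\|X_n^{-1}\|\le2/\eta$.

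The diagonal blocks of $Df^n$ are $\lambda^{-n}X_n$ and $\kappa^{-n}Z_n$. So at every point
$$\|Df^n|_{TM/E}\|\cdot\|(Df^n|_E)^{-1}\|\le\frac2\eta\Big(\frac\lambda\kappa\Big)^n.\tag{3}$$

Continuous complements of $E$ are graphs of continuous bundle maps $E^\perp\to E$. Pullback by $Df$ acts affinely on these maps, and by (3) some iterate of this action is a contraction. Its fixed point is a continuous invariant complement $F$. By (3), $E$ dominates $F$. ∎

### The continuation is minimal

For $z\in P$, a small local stable manifold $W^s_{\rm loc}(z)$ is transverse to $W$. Since $W$ is minimal, every leaf crosses it. By compactness of $M$ and (M1), there is $R>0$ such that for all $g$ near $f$:

$(*)$ every leaf ball of $W_g$ of radius $R$ meets $W^s_{\rm loc}(z)$, for each $z\in P_g$.

This has two consequences.

*The set $W^s(P_g)$ is dense.* Let $U$ be open and nonempty. Since $W_g$ is expanding, $g^n(U)$ contains a leaf ball of radius $R$ for large $n$. By $(*)$ it meets $W^s(P_g)$, and hence so does $U$.

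*The closure of every leaf $L$ contains $W^u(P_g)$.* Let $z\in P_g$ have period $\tau$. Applying $(*)$ to the leaf $g^{-n\tau}(L)$ shows that $L$ meets $g^{n\tau}(W^s_{\rm loc}(z))$ for every $n$. So $z\in\overline L$. The closure of a leaf is a union of leaves, so $\overline L\supset W_g(z)=W^u(z)$.

Since $W$ is expanding, $f$ has a positive exponent almost everywhere, and the Symmetry Theorem applies. For every $g\in\mathcal D^{1+}$ near $f$ and every leaf $L$ of $W_g$,
$$M=\overline{W^s(P_g)}=\overline{W^u(P_g)}\subset\overline L .$$
Thus $W_g$ is minimal.

Finally, let $U,U'$ be open and nonempty. By minimality and compactness, every leaf ball of some radius $R'$ meets $U'$. For all large $n$, the set $g^n(U)$ contains such a ball. So $g$ is topologically mixing, and Theorem A is proved. ∎

## 5. The ergodic component

We now recover Theorem B of [NR], together with the Bernoulli property stated in its abstract. Only this section uses the following three results.

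- If $g\in\mathcal D$ is $C^2$ and $m(\mathrm{Phc}(Q_g))>0$, then $\mathrm{Phc}(Q_g)$ is an ergodic component with no zero exponents [HHTU2, Theorem A].
- Such a component is Bernoulli if all powers of $g$ are ergodic on it [Pe].
- For generic $f\in\mathcal D$ and any two points $q,q'$ of a hyperbolic periodic orbit, $W^u(q)$ crosses $W^s(q')$ [AC].

**Corollary.** *Under the hypotheses of Theorem A, there is a hyperbolic periodic orbit $Q$ with the following property. For every $C^2$ map $g\in\mathcal D$ near $f$, the set $\mathrm{Phc}(Q_g)$ is a hyperbolic Bernoulli component that meets every nonempty open set in positive volume.*

*Proof.* Take $Q$ from Lemma 2. By the first result above, $\mathrm{Phc}(Q_g)$ is a hyperbolic ergodic component. The support $K$ of $m|_{\mathrm{Phc}(Q_g)}$ is compact, invariant and of positive volume. By Lemma 1, it contains $W^+_g(x)\supset W_g(x)$ for some $x$. Theorem A gives $K=M$.

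The finitely many crossings between points of $Q$ given by the third result persist for $g$ near $f$. Let $n$ be any multiple of the period. By the inclination lemma, $\mathrm{Phc}(Q_g)$ is also the set $\mathrm{Phc}$ of a single fixed point $q\in Q_g$ of $g^n$. So $g^n$ is ergodic on it. Hence all powers of $g$ are ergodic on it, and it is Bernoulli. ∎
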